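\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ff}{\mathtt f}
\DeclareMathOperator{\End}{End}
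\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}

\title{Matrix units and cellularity of $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cui, Luo and Xu that $q$-Schur algebras of finite type are cellular once their bad primes are inverted. The cellular basis is built from matrix units in the rational group algebra of the Weyl group. The argument needs no asymptotic algebra, and it proves Geck's theorem on Hecke algebras at the same time. Afterwards we deduce that the explicit bases of Cui, Luo and Xu are cellular as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Dipper and James \cite{DJ89} defined the $q$-Schur algebra of type $A$ by means of permutation modules for the Hecke algebra of a symmetric group. Luo and Wang \cite{LW22} extended the definition to any finite Weyl group $W$ and any finite $W$-stable set of weights, and they constructed a canonical basis of the resulting algebra $\Sc_q$. The Hecke algebra $\HH$ of $W$ is itself a member of this family.

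\subsection{}
Geck \cite{Ge07} proved that $\HH$ is cellular in the sense of Graham and Lehrer \cite{GL96} when the bad primes are invertible. He later recast his construction in terms of leading matrix coefficients and a variant of Lusztig's property (P15) \cite{Ge09}. For parabolic Hecke algebras of type $A$, cellular bases are described by Guilhot and Poulain d'Andecy \cite{GPA26}.

The cellularity of $\Sc_q$ in general is due to Cui, Luo and Xu \cite[Section~4]{CLX23}, who adapt Geck's first argument. They start from the $q$-Schur versions of Lusztig's properties (P1)--(P15) found in \cite{CLW20}. Their proof then passes through the asymptotic Schur algebra $\J$, a homomorphism $\Sc_q\to\J\otimes\Z[q,q^{-1}]$ and its generic bijectivity, the leading terms of characters, and invariant forms on $\J$-modules whose determinants have to be controlled.

\subsection{}
The proof in this paper omits these steps and takes place in the group algebra $\Q W$. The Kazhdan-Lusztig basis determines a lattice $\Omega\subset\Q W$. Let $\OO$ be the ring of elements that preserve $\Omega$ under left multiplication. A single coefficient of the Schur relations for $\HH$ shows that suitable matrix units $e_{ij}^\lambda$ of $\Q W$ lie in $\OO$ up to the integer factor $f_\lambda$ that defines the bad primes. The products $e^\lambda_{i1}(e^\lambda_{j1})^*$, rescaled, then give a cellular basis of $\HH$. Selecting the indices $i,j$ by their descent sets gives one of $\Sc_q$.

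We invert only the primes that are bad for $\Sc_q$, which may be fewer than those bad for $W$. The only deep input is Lusztig's (P4) and (P10) for $W$, which rest on Kazhdan-Lusztig positivity; see Theorem~\ref{thm:L}. Geck's theorem is not used.

\subsection{}
Several ingredients come from earlier work. Lemma~\ref{lem:theta} is a form of Lusztig's isomorphism theorem \cite{Lu81}. Its proof is his commutation argument, which also underlies (P15), and Curtis \cite{Cu85} gave a parabolic version of that theorem. Treating the descent projections as elements of an algebra goes back to Gyoja \cite{Gy84}; Hahn \cite{Ha13} studies Gyoja's algebra in connection with cellular structures. Geck \cite{Ge07} controls the bad primes by Schur relations, applied to the asymptotic ring. Our selection of indices is modelled on the semistandard bases of Dipper, James and Mathas \cite{DJM98}. The contribution here is the direct route through Lemma~\ref{lem:units} and Proposition~\ref{prop:c}.

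\subsection{}
Section~\ref{sec:setup} fixes notation and states the quoted results. Section~\ref{sec:units} constructs the basis in $\Q W$, and Section~\ref{sec:cell} proves cellularity; see Theorem~\ref{thm:main}. Section~\ref{sec:J} is not needed for that theorem. It deduces that the particular bases written down in \cite{CLX23} in terms of $\J$ are cellular too; see Proposition~\ref{prop:J}.

\section{Hecke algebras and $q$-Schur algebras}\label{sec:setup}

\subsection{Basic setting}
Let $(W,S)$ be a finite Weyl group with length function $\ell$. Write $\LL(w)$ and $\mathcal R(w)$ for the left and right descent sets of $w$. Put $\A=\Z[q,q^{-1}]$ and $\K=\Q(q)$. A ring written as a subscript indicates extension of scalars.

The Hecke algebra $\HH$ over $\A$ has standard basis $\{H_w\}$, with $(H_s-q^{-1})(H_s+q)=0$ for $s\in S$. Its Kazhdan-Lusztig basis $\{\CC_w\}$ is normalized by $\CC_s=H_s+q$. The anti-involution $H_w^*=H_{w^{-1}}$ satisfies $\CC_w^*=\CC_{w^{-1}}$. By \cite{KL79} (or \cite[Chapter~6]{Lu03}),
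\begin{equation}\label{eq:KL}
\CC_s\CC_w=(q+q^{-1})\CC_w\ \text{ if } s\in\LL(w),\qquad
\CC_s\CC_w\in\sum_{z:\,s\in\LL(z)}\Z\,\CC_z\ \text{ otherwise}.
\end{equation}
Write $\CC_x\CC_y=\sum_z h_{x,y}^z\CC_z$. Let $\ba(z)$ be the least $n\ge0$ such that $q^nh_{x,y}^z\in\Z[q]$ for all $x,y$. Applying $*$ gives $\ba(z^{-1})=\ba(z)$.

\begin{thm}[Lusztig]\label{thm:L}
Suppose that $h_{x,y}^z\ne0$.
\begin{enumerate}
\item We have $\ba(z)\ge\ba(x)$ and $\ba(z)\ge\ba(y)$.
\item If $\ba(z)=\ba(x)$, then $\LL(z)=\LL(x)$.
\end{enumerate}
\end{thm}

Part (1) is (P4) of \cite[14.2]{Lu03}. Part (2) is (P10) combined with \cite[Lemma~8.6]{Lu03}. Both properties are proved for Weyl groups in \cite[Chapter~15]{Lu03}.

\subsection{$q$-Schur algebras}
Let $\Lambda_\ff$ be the set of orbits in a finite $W$-stable set of integral weights. For $\gamma\in\Lambda_\ff$, the stabilizer $W_\gamma$ of the anti-dominant weight in $\gamma$ is generated by a subset $J_\gamma\subset S$. Let $\ell_\gamma$ be the length of its longest element, and put
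\[
x_\gamma=\sum_{w\in W_\gamma}q^{\ell_\gamma-\ell(w)}H_w,\qquad
\pi_\gamma=\sum_{w\in W_\gamma}q^{\ell_\gamma-2\ell(w)},\qquad
\Sc_q=\End_\HH\Big(\bigoplus_{\gamma\in\Lambda_\ff}x_\gamma\HH\Big).
\]
Then $x_\gamma^2=\pi_\gamma x_\gamma$. The longest representatives of $W_\gamma\backslash W/W_\nu$ form the set
\[
\D^+_{\gamma\nu}=\{w\in W\mid J_\gamma\subset\LL(w),\ J_\nu\subset\mathcal R(w)\}.
\]
Let $\Xi$ be the set of triples $A=(\gamma,w,\nu)$ with $w\in\D^+_{\gamma\nu}$. Define $\{A\}=\{\gamma,w,\nu\}\in\Sc_q$ to send $x_\nu\in x_\nu\HH$ to $\CC_w\in x_\gamma\HH$ and to vanish on the other summands. These elements form the canonical $\A$-basis of $\Sc_q$; see \cite[\S3.5]{LW22} and \cite[Section~3]{CLW20}. For $\CC_y\in x_\mu\HH$ we have $\CC_y=\pi_\mu^{-1}x_\mu\CC_y$, so
\begin{equation}\label{eq:prod}
\{\gamma,x,\mu\}\{\mu',y,\nu\}=\delta_{\mu\mu'}\,\pi_\mu^{-1}\sum_z h_{x,y}^z\,\{\gamma,z,\nu\}.
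\end{equation}
When $\mu=\mu'$, all $z$ with $h_{x,y}^z\neq0$ lie in $\D^+_{\gamma\nu}$. Put $A^t=(\nu,w^{-1},\gamma)$ and $\fa(A)=\ba(w)$. By \eqref{eq:prod}, the $\A$-linear map $\Psi:\{A\}\mapsto\{A^t\}$ is an anti-involution.

\subsection{Schur elements and bad primes}
We use the following facts from \cite[6.3.8, \S7.2, 8.1.7, 9.3.5]{GP00}. The algebras $\Q W$ and $\HH_\K$ are split semisimple. Their simple modules $E^\lambda$ and $E_q^\lambda$, for $\lambda\in\Irr W$, correspond by specializing characters at $q=1$. The trace $\tau(H_w)=\delta_{w,1}$ equals $\sum_\lambda p_\lambda^{-1}\Tr(\,\cdot\,,E_q^\lambda)$, with Schur elements $0\neq p_\lambda\in\A$. Matrix representations $\varrho^\lambda$ affording the $E^\lambda_q$ satisfy the Schur relations
\begin{equation}\label{eq:schur}
\sum_{w\in W}\varrho^\lambda_{ji}(H_{w^{-1}})\,\varrho^{\lambda'}_{kl}(H_w)=\delta_{\lambda\lambda'}\delta_{ik}\delta_{jl}\,p_\lambda .
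\end{equation}

Let $f_\lambda\in\Z$ be the lowest nonzero coefficient of $p_\lambda$, and set
\[
\E=\{\lambda\in\Irr W\mid (E^\lambda)^{W_\gamma}\ne0\text{ for some }\gamma\in\Lambda_\ff\}.
\]
Call a prime \emph{bad} if it divides $f_\lambda$ for some $\lambda\in\E$.

\begin{rem}
These are the index set and the bad primes of \cite{CLX23}. Indeed, placing $\pi_\gamma^{-1}\CC_w$ in position $(\gamma,\nu)$ identifies $\Sc_{q,\K}$ with the truncation of $\Mat_{\Lambda_\ff}(\HH_\K)$ by the idempotent $\mathrm{diag}(\pi_\gamma^{-1}x_\gamma)$. Its simple modules are therefore the nonzero spaces $\bigoplus_\gamma x_\gamma E_q^\lambda$. Specializing the trace of $\pi_\gamma^{-1}x_\gamma$ gives $\dim x_\gamma E^\lambda_q=\dim(E^\lambda)^{W_\gamma}$, so they are indexed by $\E$. The symmetrizing trace in \cite{CLX23} is $y\mapsto\sum_\gamma\tau(y_{\gamma\gamma})$. By the formula for $\tau$, its Schur elements are the $p_\lambda$ with $\lambda\in\E$.
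\end{rem}

\section{Matrix units in the group algebra}\label{sec:units}

\subsection{The lattice $\Omega$}
By Theorem~\ref{thm:L}(1), the $\CC_w$ with $\ba(w)\ge a$ span a two-sided ideal $\HH^{\ge a}$. At $q=1$ they span an ideal $I_a$ of $\Q W$. Write $I_a=B_a\oplus I_{a+1}$, where $B_a$ is a sum of simple components of $\Q W$. Define $\ba_\lambda$ by requiring that the component of $\lambda$ lie in $B_{\ba_\lambda}$.

Let $b_w$ be the projection of $\CC_w|_{q=1}$ to $B_{\ba(w)}$. The $b_w$ with $\ba(w)=a$ form a basis of $B_a$. The anti-involution $w^*=w^{-1}$ of $\Q W$ preserves every simple component, since the characters of $W$ are real. Hence $b_w^*=b_{w^{-1}}$. Set
\[
\Omega=\bigoplus_{w\in W}\Z b_w,\qquad \OO=\{x\in\Q W\mid x\Omega\subset\Omega\}.
\]
The ring $\OO$ embeds in $\End_\Z(\Omega)$, and $\Omega^*=\Omega$ gives $\OO\,\Omega\,\OO^*\subset\Omega$.

We identify the $\HH$-bimodule $\gr\HH=\bigoplus_a\HH^{\ge a}/\HH^{\ge a+1}$ with $\Omega_\A$, sending the class of $\CC_w$ to $b_w$. At $q=1$ its two actions become left and right multiplication in $\Q W$. In particular $W\subset\OO$.

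\begin{lem}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item There are commuting idempotents $\epsilon_s\in\OO$, for $s\in S$, such that $\epsilon_sb_w=b_w$ if $s\in\LL(w)$ and $\epsilon_sb_w=0$ otherwise. Moreover, $\epsilon_s\Q W=(1+s)\Q W$.
\item There is an $\A$-algebra homomorphism $\theta:\HH\to\OO_\A$ such that the left action of $h\in\HH$ on $\gr\HH$ is multiplication by $\theta(h)$. It satisfies $\theta(H_w)|_{q=1}=w$.
\end{enumerate}
\end{lem}

\begin{proof}
The diagonal operator described in (1) commutes with the right action of $\HH$ on $\gr\HH$, by Theorem~\ref{thm:L}(2). Setting $q=1$, we see that it commutes with right multiplication in $\Q W$. So it is left multiplication by an element $\epsilon_s$, which lies in $\OO$. By \eqref{eq:KL}, the element $1+s$ maps $\Q W$ into $\epsilon_s\Q W$ and acts there as $2$. This proves (1).

Again by \eqref{eq:KL}, the left action of $\CC_s$ is $(q+q^{-1})\epsilon_s$ plus an operator independent of $q$. At $q=1$ it is $1+s$. It is therefore multiplication by
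\[
1+s+(q+q^{-1}-2)\epsilon_s\in\OO_\A .
\]
The $\CC_s$ generate $\HH$ and $\OO_\A$ acts faithfully on $\Omega_\A$, so (2) follows.
\end{proof}

\subsection{Integrality of matrix units}
For each $\lambda\in\Irr W$, choose a nonzero $v\in E^\lambda$. Then $\OO v$ is a full lattice in $E^\lambda$, and it is the direct sum of the joint eigenlattices of the idempotents $\epsilon_s$. Choose a $\Z$-basis $v_1,v_2,\dots$ of $\OO v$ consisting of joint eigenvectors, and put
\[
D_i^\lambda=\{s\in S\mid\epsilon_sv_i=v_i\}.
\]
Let $\sigma^\lambda$ be the matrix representation of $\Q W$ in this basis. It takes integer values on $\OO$. Let $e^\lambda_{ij}\in\Q W$ be the corresponding matrix units: $e^\lambda_{ij}v_k=\delta_{jk}v_i$, and $e_{ij}^\lambda$ kills the other simple modules.

\begin{lem}\label{lem:units}
We have $f_\lambda e^\lambda_{ij}\in\OO$ for all $\lambda,i,j$.
\end{lem}

\begin{proof}
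The map $\theta_\K:\HH_\K\to\K W$ is an isomorphism, since its determinant in the standard bases equals $1$ at $q=1$. Thus $\sigma^\lambda\theta$ affords $E_q^\lambda$, and \eqref{eq:schur} says that
\[
p_\lambda\,e^\lambda_{ij}=\sum_{w\in W}\sigma^\lambda_{ji}\big(\theta(H_{w^{-1}})\big)\,\theta(H_w).
\]
The right side is a Laurent polynomial in $q$ with coefficients in $\OO$. The lowest coefficient of the left side is $f_\lambda e^\lambda_{ij}$.
\end{proof}

\subsection{A basis of $\Q W$}

\begin{prop}\label{prop:c}
There is a basis $\{c^\lambda_{ij}\mid\lambda\in\Irr W,\ 1\le i,j\le\dim E^\lambda\}$ of $\Q W$ with the following properties:
\begin{enumerate}
\item $c^\lambda_{ij}\in\Omega\cap B_{\ba_\lambda}$ and $(c^\lambda_{ij})^*=c^\lambda_{ji}$;
\item $xc^\lambda_{ij}=\sum_k\sigma^\lambda_{ki}(x)\,c^\lambda_{kj}$ for all $x\in\Q W$;
\item $\Omega\subset\sum_{\lambda,i,j}f_\lambda^{-4}\,\Z\,c^\lambda_{ij}$.
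\end{enumerate}
\end{prop}

\begin{proof}
Fix $\lambda$ and drop it from the notation. Both $e_{11}$ and $e_{11}^*$ are primitive idempotents of one split simple component, so $e_{11}\,\Q W\,e_{11}^*$ is a line. It contains $e_{11}e_{11}^*$, which is nonzero because its coefficient at $1\in W$ is the sum of the squares of the coefficients of $e_{11}$. Hence $*$ fixes the line pointwise. Let $m$ generate its intersection with $\Omega$, and define
\[
c_{ij}=(fe_{i1})\,m\,(fe_{j1})^* .
\]
Property (1) follows from Lemma~\ref{lem:units} and $m^*=m$. Property (2) holds because $xe_{i1}=\sum_k\sigma_{ki}(x)e_{k1}$.

Now let $\omega\in\Omega$. By Lemma~\ref{lem:units}, the element $(fe_{1i})\,\omega\,(fe_{1j})^*$ lies in $\Omega$. It also lies on our line, so it equals $n_{ij}m$ with $n_{ij}\in\Z$. The projection of $\omega$ to the component of $\lambda$ is thus
\[
\sum_{i,j}e_{ii}\,\omega\,e_{jj}^*=\sum_{i,j}e_{i1}\big(e_{1i}\,\omega\,e_{1j}^*\big)e_{j1}^*=f^{-4}\sum_{i,j}n_{ij}\,c_{ij}.
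\]
This proves (3). In particular the $c^\lambda_{ij}$ span $\Q W$. There are $|W|$ of them, so they form a basis.
\end{proof}

\section{Cellularity of $q$-Schur algebras}\label{sec:cell}

\subsection{Cellular algebras}
Let $\Sc$ be an algebra over a commutative ring $\Bbbk$. A \emph{cell datum} \cite{GL96} for $\Sc$ consists of a poset $(\E,\prec)$, finite sets $M(\lambda)$, elements $C^\lambda_{\fs,\ft}$ for $\lambda\in\E$ and $\fs,\ft\in M(\lambda)$, and a $\Bbbk$-linear anti-involution $\Psi$, subject to three conditions.
\begin{itemize}
\item[(C1)] The family $(C^\lambda_{\fs,\ft})$ is a $\Bbbk$-basis of $\Sc$.
\item[(C2)] $\Psi(C^\lambda_{\fs,\ft})=C^\lambda_{\ft,\fs}$.
\item[(C3)] For $h\in\Sc$ there are $r^\lambda_h(\fs',\fs)\in\Bbbk$, not depending on $\ft$, such that the difference $hC^\lambda_{\fs,\ft}-\sum_{\fs'}r^\lambda_h(\fs',\fs)C^\lambda_{\fs',\ft}$ lies in the span of the $C^{\lambda'}_{\fu,\fv}$ with $\lambda'\prec\lambda$.
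\end{itemize}

\subsection{The cell datum}
Order the set $\E$ of Section~\ref{sec:setup} by declaring $\lambda'\prec\lambda$ when $\ba_{\lambda'}>\ba_\lambda$. For $\lambda\in\Irr W$, put
\[
M(\lambda)=\{(\gamma,i)\mid\gamma\in\Lambda_\ff,\ J_\gamma\subset D^\lambda_i\}.
\]
Let $\epsilon_\gamma=\prod_{s\in J_\gamma}\epsilon_s$. By Lemma~\ref{lem:theta}(1), $\epsilon_sE^\lambda$ is the fixed space of $s$, so $\epsilon_\gamma E^\lambda=(E^\lambda)^{W_\gamma}$. Hence $M(\lambda)$ is nonempty exactly when $\lambda\in\E$.

The projection $x\mapsto\epsilon_\gamma x\epsilon_\nu^*$ of $\Q W$ is diagonal in both of our bases. Indeed, Lemma~\ref{lem:theta}(1) and Proposition~\ref{prop:c}(1),(2) give
\begin{equation}\label{eq:cut}
\epsilon_\gamma b_w\epsilon_\nu^*=\begin{cases}b_w&\text{if }w\in\D^+_{\gamma\nu},\\0&\text{otherwise},\end{cases}
\qquad
\epsilon_\gamma c^\lambda_{ij}\epsilon_\nu^*=\begin{cases}c^\lambda_{ij}&\text{if }(\gamma,i),(\nu,j)\in M(\lambda),\\0&\text{otherwise}.\end{cases}
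\end{equation}
Let $\iota_{\gamma\nu}:\epsilon_\gamma\K W\epsilon_\nu^*\to\Sc_{q,\K}$ be the linear map $b_w\mapsto\{\gamma,w,\nu\}$. For $\fs=(\gamma,i)$ and $\ft=(\nu,j)$ in $M(\lambda)$, define
\[
C^\lambda_{\fs,\ft}=\iota_{\gamma\nu}(c^\lambda_{ij}).
\]

\subsection{Cellularity}

\begin{thm}\label{thm:main}
Each $C^\lambda_{\fs,\ft}$ is a $\Z$-linear combination of canonical basis elements $\{A\}$ with $\fa(A)=\ba_\lambda$. The quadruple $(\E,M,C,\Psi)$ is a cell datum for $\Sc_{q,\Bbbk}$, for every commutative $\A$-algebra $\Bbbk$ in which the bad primes are invertible. In particular, this holds for $\Bbbk=R[q,q^{-1}]$ whenever the bad primes are invertible in $R\subset\mathbb C$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:c}(1). The axioms are preserved by base change, so we may take $R=\Z[f_\lambda^{-1}:\lambda\in\E]$ and $\Bbbk=R[q,q^{-1}]$.

\smallskip\noindent
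\emph{Step 1.} Fix $\gamma$, $\nu$ and $a$. By \eqref{eq:cut}, the space $\epsilon_\gamma B_a\epsilon_\nu^*$ has the two bases
\[
\{b_w\mid w\in\D^+_{\gamma\nu},\ \ba(w)=a\},\qquad
\{c^\lambda_{ij}\mid \ba_\lambda=a,\ (\gamma,i),(\nu,j)\in M(\lambda)\}.
\]
The second lies in the $\Z$-span of the first. Applying the projection to Proposition~\ref{prop:c}(3) shows that the first lies in the $R$-span of the second, because only $\lambda\in\E$ survive. This proves (C1). It also shows that the span appearing in (C3) is that of the $\{A\}$ with $\fa(A)>\ba_\lambda$.

\smallskip\noindent
\emph{Step 2.} Since $b_w^*=b_{w^{-1}}$, we have $\Psi(\iota_{\gamma\nu}(c^\lambda_{ij}))=\iota_{\nu\gamma}((c^\lambda_{ij})^*)=\iota_{\nu\gamma}(c^\lambda_{ji})$. This is (C2).

\smallskip\noindent
\emph{Step 3.} Let $\fs=(\gamma,i)$ and $\ft=(\nu,j)$. It suffices to check (C3) for $h=\{\mu,x,\gamma\}$, as the other canonical basis elements kill $C^\lambda_{\fs,\ft}$. By \eqref{eq:prod} and Lemma~\ref{lem:theta}(2), modulo the $\{A\}$ with $\fa(A)>\ba_\lambda$ we have $hC^\lambda_{\fs,\ft}\equiv\iota_{\mu\nu}(y)$, where
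\[
y=\pi_\gamma^{-1}\theta(\CC_x)\,c^\lambda_{ij}
=\sum_k\pi_\gamma^{-1}\sigma^\lambda_{ki}\big(\theta(\CC_x)\big)\,c^\lambda_{kj}.
\]
The coefficients in this sum do not depend on $\ft$. Since $hC^\lambda_{\fs,\ft}\in\Sc_q$, the element $y$ lies in the $\A$-span of the $b_w$ with $w\in\D^+_{\mu\nu}$. By Step~1, the coefficients therefore lie in $\Bbbk$ and vanish unless $(\mu,k)\in M(\lambda)$. This proves (C3).
\end{proof}

Taking for $\Lambda_\ff$ one regular orbit gives Geck's theorem \cite[Theorem~1.1]{Ge07}.

\section{Application: asymptotic Schur algebras}\label{sec:J}

The cell datum of \cite{CLX23} is expressed through representations of the asymptotic Schur algebra. We now derive its cellularity from Theorem~\ref{thm:main}. Throughout, $R=\Z[f_\lambda^{-1}:\lambda\in\E]$; other ground rings follow by base change.

\subsection{The ring $\J$}
Lusztig's ring $\tilde\J$ has a $\Z$-basis $\{t_w\}_{w\in W}$, and the coefficient of $t_z$ in $t_xt_y$ is the coefficient of $q^{-\ba(z)}$ in $h^z_{x,y}$. We quote three facts from \cite[(P4), (P8), 18.3, 20.1(b)]{Lu03}: this coefficient is zero unless $\ba(x)=\ba(y)=\ba(z)$; the ring is associative; and it has a linear form $\tilde\tau$ with $\tilde\tau(t_xt_y)=\delta_{x,y^{-1}}$.

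For $A=(\gamma,w,\nu)$ put $\ell_A=\ell_\nu$. The asymptotic Schur algebra $\J$ of \cite{CLW20} has a $\Z$-basis $\{t_A\}_{A\in\Xi}$, and the coefficient of $t_{A'}$ in $t_At_B$ is that of $q^{\ell_A-\fa(A')}\{A'\}$ in $\{A\}\{B\}$. Since $\pi_\mu\in q^{-\ell_\mu}(1+q\Z[q])$, formula \eqref{eq:prod} shows that placing $t_w$ in position $(\gamma,\nu)$ embeds $\J$ multiplicatively in $\Mat_{\Lambda_\ff}(\tilde\J)$. Composing $\tilde\tau$ with the matrix trace gives a trace $\bar\tau$ on $\J$ with
\[
\bar\tau(t_At_B)=\delta_{A,B^t}.
\]
The element $u\in\J$ with $\bar\tau(u\,\cdot\,)=\bar\tau$ is then an identity element.

Filter $\Sc_q$ by $\fa$-values, and identify the module $\gr\Sc_q$ with $\J_\A$ through $\{A\}\mapsto t_A$. Then $\Psi$ is an anti-involution of $\J$, and the preceding facts give:
\begin{itemize}
\item[$(\dagger)$] The matrix of $q^{a-\ell_A}\{A\}$ on the layer $\fa=a$ has entries in $\Z[q]$. If $a=\fa(A)$, its constant term is left multiplication by $t_A$. The element $t_A$ kills the other layers.
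\end{itemize}

\begin{lem}\label{lem:J}
There is an isomorphism $\J_R\cong\prod_{\lambda\in\E}\Mat_{M(\lambda)}(R)$, whose factor $\lambda$ is spanned by the $C^\lambda_{\fs,\ft}$. Each $h\in\Sc_q$ acts on $\gr\Sc_q$ as left multiplication by $\Phi(h):=h\cdot1_\J$.
\end{lem}

\begin{proof}
By (C3) and $(\dagger)$, the product $t_AC^\lambda_{\fs,\ft}$ is an $R$-combination of the $C^\lambda_{\fs',\ft}$ with coefficients independent of $\ft$. Applying $\Psi$ gives the same statement on the right. Hence, in $\J_R$,
\[
C^\lambda_{\fs,\ft}\,C^{\lambda'}_{\fu,\fv}=\delta_{\lambda\lambda'}\,Q^\lambda_{\ft\fu}\,C^\lambda_{\fs,\fv}
\]
for some matrices $Q^\lambda$ over $R$. These are invertible because $\J$ has an identity. So $C^\lambda_{\fs,\ft}\mapsto\mathsf E_{\fs\ft}Q^\lambda$ is an isomorphism, where the $\mathsf E_{\fs\ft}$ are the elementary matrices. Under it, (C3) says that $h$ acts as left multiplication by $(r^\lambda_h)_\lambda$.
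\end{proof}

The map $\Phi$ is the homomorphism of the same name in \cite{CLX23}.

\subsection{The explicit bases}
For $\lambda\in\E$, let $\rho^\lambda$ be any matrix form of the corresponding simple $\J_\Q$-module that is integral on $\J$. Let $P^\lambda$ be any symmetric integer matrix, invertible over $R$, such that $P^\lambda\rho^\lambda(t_{A^t})=\rho^\lambda(t_A)^{\mathrm{tr}}P^\lambda$ for all $A$. The basis of \cite{CLX23} consists, for such a choice, of the elements
\[
\tilde C^\lambda_{\fs,\ft}=\sum_{A\in\Xi}\big(P^\lambda\rho^\lambda(t_{A^t})\big)_{\ft\fs}\,\{A\}\qquad(\fs,\ft\in M(\lambda)).
\]

\begin{prop}\label{prop:J}
For every such choice, Theorem~\ref{thm:main} holds with $\tilde C$ in place of $C$.
\end{prop}

\begin{proof}
On the factor $\lambda$ of Lemma~\ref{lem:J}, the map $\rho^\lambda$ is a unital endomorphism of a matrix algebra over $R$. It is injective modulo every prime of $R$, and so it is bijective. We may therefore use the $\rho^\lambda$ as coordinates on $\J_R$. The trace $\bar\tau$ has a unimodular form, so $\bar\tau=\sum_\lambda u_\lambda\Tr\rho^\lambda$ with $u_\lambda\in R^\times$. For $y\in\J$ we have
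\[
\bar\tau(\tilde C^\lambda_{\fs,\ft}\,y)=\big(P^\lambda\rho^\lambda(y)\big)_{\ft\fs}=\Tr\big(\mathsf E_{\fs\ft}P^\lambda\rho^\lambda(y)\big).
\]
Thus $\tilde C^\lambda_{\fs,\ft}$ is the element $u_\lambda^{-1}\mathsf E_{\fs\ft}P^\lambda$ of the factor $\lambda$. These elements form an $R$-basis of that factor, which lies in the layer $\ba_\lambda$. This gives (C1), and (C3) follows from the last assertion of Lemma~\ref{lem:J}. Finally, (C2) holds because $P^\lambda\rho^\lambda(t_{A^t})$ is the transpose of $P^\lambda\rho^\lambda(t_A)$.
\end{proof}

\begin{rem}
The partial orders also agree. In \cite{CLX23}, the invariant of $\lambda$ is the least $a$ such that $q^{a-\ell_A}\Tr\rho^\lambda(\Phi([A]))$ is regular at $q=0$ for all $A$. Here $[A]$ is the standard basis element, which lies in $\{A\}+\sum q\Z[q]\{A'\}$ with $\ell_{A'}=\ell_A$. We may thus replace $[A]$ by $\{A\}$. Apply $(\dagger)$ to the identity of the factor $\lambda$, with $a=\ba_\lambda$. It shows that the expression is regular for all $A$, and that its value at $q=0$ is $\Tr\rho^\lambda(t_A)$ when $\fa(A)=\ba_\lambda$. These traces are not all zero, so the invariant equals $\ba_\lambda$.
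\end{rem}

\end{document}
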